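# A short proof of the spiked eigenvalue and singular vector limits for signal-plus-noise matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu, Pan, Zhang and Zhang found the limits of the eigenvalues and spiked singular vectors of $A+\Sigma^{1/2}W$, for general $\Sigma$, a signal of rank $O(n^{1/3})$, and noise with four moments. We give a short, self-contained proof. A population block matrix is joined to its sample counterpart by one path. Gronwall's inequality shows that along this path the inverse is nearly constant and the inertia is exactly constant. The first fact gives the singular vectors, and the second gives the eigenvalues. The proof allows rank $o(n)$ and keeps the rate $n^{-1/2}$ up to rank $O(n^{1/2})$.

## 1. The theorem

Let $X=A+\Sigma^{1/2}W$ be $p\times n$, with $A$ and $\Sigma\ge0$ deterministic. Let $R=AA^*+\Sigma$ have eigenvalues $t_1\ge\dots\ge t_p$ and empirical spectral distribution $H_n$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $X^*X$, and put $\lambda_j=0$ for $j>n$. We assume:

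- **(A1)** $p/n\to c\in(0,\infty)$, $\|A\|+\|\Sigma\|\le C$, $r:=\operatorname{rank}A=o(n)$, and $H_n\to H$ weakly.
- **(A2)** The $W_{ij}$ are independent, real or complex, with $\mathbb EW_{ij}=0$, $\mathbb E|W_{ij}|^2=1/n$ and $\mathbb E|W_{ij}|^4\le C/n^2$.
- **(A3)** $\max_{i,j}|W_{ij}|\to0$ in probability.

Put
$$\varphi(w)=w\Big(1+c\int\frac{t\,dH(t)}{w-t}\Big).$$
For $\Im z>0$, the equation $\varphi(w)=z$ has a unique solution with $\Im w>0$, and $-1/w$ is the Stieltjes transform at $z$ of a probability measure $F=F^{c,H}$ on $[0,\infty)$ [SB]. This defines the Marchenko–Pastur law. Set
$$F_n=F^{p/n,H_n},\qquad \mu_j=\max\{x:nF_n[x,\infty)\ge j\}\quad(j\le n).$$

Fix $c_0>0$. An eigenvalue $\gamma$ of $R$, possibly depending on $n$, is a *spike* if it has multiplicity $m=o(n)$, lies at distance at least $c_0$ from $0$ and from the other eigenvalues, and satisfies $\varphi'(\gamma)\ge c_0$. For a spike, define
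$$J=\{j:t_j=\gamma\},\qquad b(w)=1+\frac1n\sum_{j\notin J}\frac{t_j}{w-t_j},\qquad \psi(w)=wb(w),\qquad \kappa=\frac1{\sqrt n}+\frac{r+m}n .$$
Let $\Pi$, $P$ and $\widetilde P$ be the projections onto the eigenvectors with indices in $J$ of $R$, $XX^*$ and $X^*X$, respectively.

**Theorem.** *Assume (A1)–(A3).*

**(a)** *For a spike $\gamma$ and deterministic unit vectors $v\in\mathbb C^p$, $u\in\mathbb C^n$,*
$$v^*Pv=\frac{\psi'(\gamma)}{b(\gamma)}\,v^*\Pi v+O_P(\kappa),\qquad u^*\widetilde Pu=\frac{\psi'(\gamma)}{\gamma}\,u^*A^*\Pi Au+O_P(\kappa).$$

**(b)** *For a spike $\gamma$, $\max_{j\in J}|\lambda_j-\varphi(\gamma)|\to0$.*

**(c)** *$\max_{j\le n}|\lambda_j-\mu_j|\to0$.*

*The limits in (b) and (c) hold in probability. They hold almost surely if (A3) does.*

### 1.1 This contains Theorems 1 and 2 of [L]

Under the assumptions of [L], each of its leading eigenvalues $\gamma_k$ is a spike and $r,m=O(n^{1/3})$. Hence $\kappa=O(n^{-1/2})$. The constant $\eta_k$ of [L] is exactly $\psi'(\gamma)$.

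For the left vectors, [L] writes the limit as $v^*a(R)v$, where
$$a(t)=\frac{\gamma}{t-\gamma}-\frac{\omega}{t-\omega}=\frac{t(\gamma-\omega)}{(t-\gamma)(t-\omega)}\quad(t\ne\gamma),\qquad a(\gamma)=1-\frac1m\sum_{j\notin J}a(t_j).$$
Here $\omega$ is the largest root below $\gamma$ of $\frac1n\sum_j t_j/(t_j-\omega)=1$, that is, of $(\gamma-\omega)b(\omega)=m\gamma/n$. Near $\gamma$ we have $b'\le0$, so $b\ge\psi'\ge1/C$. The intermediate value theorem gives $\gamma-\omega=O(m/n)$. Therefore
$$a(t_j)=O(m/n)\quad(j\notin J),\qquad a(\gamma)=1+\frac{\gamma b'(\gamma)}{b(\gamma)}+O(m/n)=\frac{\psi'(\gamma)}{b(\gamma)}+O(m/n).$$
So the two formulas agree within the error term.

Two points in the statement of [L] need to be made precise. First, its equation for $\mu_j$ can have a whole spectral gap of solutions. One must take the largest, as we do.

Second, the model of [L] has i.i.d. entries, and its truncation step uses the integrability of $|\sqrt nW_{11}|^4$. If the $\sqrt nW_{ij}$ have the fixed law of a variable $\chi$ with $\mathbb E|\chi|^4<\infty$, then (A3) is automatic, because $n^2\,\mathbb P(|\chi|>\varepsilon\sqrt n)\to0$. If they come from one infinite array, the usual setting for almost sure statements, then (A3) holds almost surely. This follows from Borel–Cantelli and $\sum_kk\,\mathbb P(|\chi|>\varepsilon\sqrt k)<\infty$.

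Assumption 1 of [L] lists only (A2), but both theorems are false under (A2) alone. Take $p=n$, $\Sigma=I$ and $A=2\mathbf e_1\mathbf e_1^*$. Let $W_{ij}$ be symmetric, with modulus $10$ with probability $n^{-2}$, and otherwise with the constant modulus that gives variance $1/n$. With probability tending to $1-\exp(-1)$, some entry has modulus $10$. Then $\lambda_1\ge64$ and $P_{11}\le(XX^*)_{11}/\lambda_1\le5/64+o_P(1)$, whereas the predicted limits are $25/4$ and $3/4$. Thus (A3) only makes explicit what is needed from the i.i.d. model.

### 1.2 Previous work and what is new

For fixed rank and invariant noise, such limits are due to Benaych-Georges and Nadakuditi [BN]. For $A=0$, the absence of eigenvalues in gaps and their exact separation are theorems of Bai and Silverstein [BS].

The only proof I know of the full result is that of [L]. It takes the Gaussian resolvent estimate from [HLNV], extends it by martingale and replacement expansions, and compares two systems of fixed-point equations. It then reopens and modifies the proof of the exact separation theorem of [LLPZ]. It also uses the contour analysis of [M] and the description of the support in [KY].

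Related results do not cover the theorem. The separation theorem of [BHSZ] requires $AA^*$ and $\Sigma$ to commute. The no-eigenvalue theorem of [ZZXS] allows more general correlations but requires $4+\varepsilon$ moments. Shmalo [S] treats rank $o(n)$ under a scalar local law, which excludes general $\Sigma$.

What is new here is the proof. One interpolation formula and two Gronwall estimates replace all of the inputs to [L] listed above. We assume no random matrix limit theorem, not even a bound on $\|W\|$. There is no Gaussian comparison and no perturbation analysis of fixed-point equations, and every residue is at a simple pole. The larger range of ranks and multiplicities comes at no extra cost.

The individual devices have precedents:

- Block linearization is used as in [KY].
- Our path is a characteristic in the sense of Pastur [P]; see also [SW].
- Approximate integration by parts is Stein's method, as used in [KKP].
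- Detecting spectrum by high resolvent moments along an interpolation comes from [BBH, BH].
- Counting outliers by inertia appears in [H, S].
- The subharmonicity argument in §4.3 is classical; compare [D].

We use two textbook inequalities [BLM] for a complex function $f$ of independent variables.

- *Efron–Stein:* $\operatorname{Var}f\le\sum_e\mathbb E|f-f_e|^2$ whenever $f_e$ does not depend on variable $e$.
- *McDiarmid:* if there are $n$ variables and changing one changes $f$ by at most $d$, then $\mathbb P(|f-\mathbb Ef|>y)\le4\exp(-y^2/(nd^2))$.

**Notation.** The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Matrix error terms are in operator norm, and $\Im L=(L-L^*)/2i$. Constants $C$ do not depend on $n$, on unit test vectors, or on the parameters $s,\eta$ below. Throughout, $n$ is large and may run along a subsequence.

## 2. The interpolation formula

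Fix $\delta\in[n^{-1/6},1]$. For $e=(i,j)$, put $\xi_e=W_e\mathbf 1_{|W_e|\le\delta}$ and $\widehat W=(\xi_e)$. We do not recentre or rescale. Let $U_e$ be the $(p+n)\times2$ matrix with columns $(\Sigma^{1/2}\mathbf e_i,0)$ and $(0,\mathbf e_j)$. Set
$$V_e(x)=U_e\begin{pmatrix}0&x\\ \bar x&0\end{pmatrix}U_e^*,\qquad Y=\sum_eV_e(\xi_e)=\begin{pmatrix}0&\Sigma^{1/2}\widehat W\\ \widehat W^*\Sigma^{1/2}&0\end{pmatrix}.$$
Let $W'$ be an independent copy of the untruncated $W$, with expectation $\mathbb E'$, and let $Z=\sum_eV_e(W_e')$. For a block matrix $B$, define
$$\mathcal S[B]=\Big(\tfrac1n\operatorname{tr}B_{22}\Big)\Sigma\ \oplus\ \Big(\tfrac1n\operatorname{tr}\Sigma B_{11}\Big)I_n .$$
For unit vectors $u,v$, direct computation gives
$$\sum_eU_eU_e^*\le Cn,\qquad \mathbb E'|u^*Zv|^2\le \frac Cn,\qquad \mathbb E'ZBZ=\mathcal S[B]+O(n^{-1/2}\|B\|).\tag{1}$$
In the last formula the diagonal blocks are exact. For the off-diagonal blocks, note that $\mathbb E(WTW)_{ij}=T_{ji}\,\mathbb EW_{ij}^2$ for any $n\times p$ matrix $T$, so $\|\mathbb EWTW\|\le\|T\|_2/n$.

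For deterministic $L_0$ and $S$, consider the path
$$L_s=L_0+s^2S+sY,\qquad 0\le s\le1 .$$
The idea is that the noise $sY$ acts on the inverse, on average, like the shift $-s^2\mathcal S[L_s^{-1}]$. The choice $S=\mathcal S[L_0^{-1}]$ cancels this shift.

Let $\Phi$ be a scalar function, holomorphic near all Hermitian translates of the matrices $L_0+s^2S$. For fixed $s$, put
$$h_e(x)=\Phi\big(L_s+V_e(x-s\xi_e)\big),\qquad x\in\mathbb C=\mathbb R^2.$$
Let $|\Phi|_e$ be the largest norm of the first three real derivatives of $h_e$ on $|x|\le\delta$. Both $h_e$ and $|\Phi|_e$ are independent of $\xi_e$.

**Lemma 1.** *With the derivatives of $\Phi$ evaluated at $L_s$,*
$$\frac d{ds}\mathbb E\Phi(L_s)=2s\,\mathbb E\Big(D\Phi[S]+\tfrac12D^2\Phi[Z,Z]\Big)+O\Big(n^{-3/2}\sum_e\mathbb E|\Phi|_e\Big),\tag{2}$$
$$\operatorname{Var}\Phi(L_s)\le \frac Cn\,\mathbb E\|\nabla\Phi\|_2^2+\frac C{n^2}\sum_e\mathbb E|\Phi|_e^2 .\tag{3}$$

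*Proof.* The derivative in (2) equals $2s\,\mathbb ED\Phi[S]+\sum_e\mathbb EDh_e(s\xi_e)[\xi_e]$. Dropping the index $e$ from $h_e$ and $\xi_e$, Taylor's formula gives
$$Dh(s\xi)[\xi]=Dh(0)[\xi]+sD^2h(0)[\xi,\xi]+O(|\xi|^3|\Phi|_e),$$
$$D^2h(s\xi)[W_e',W_e']=D^2h(0)[W_e',W_e']+O(|\xi||W_e'|^2|\Phi|_e).$$
The first and second moments of $\xi$ and $W_e'$, viewed as vectors in $\mathbb R^2$, differ by at most $Cn^{-2}\delta^{-3}\le Cn^{-3/2}$. Their third absolute moments are $O(n^{-3/2})$. Hence
$$\mathbb EDh(s\xi)[\xi]=s\,\mathbb ED^2\Phi[V_e(W_e'),V_e(W_e')]+O(n^{-3/2}\,\mathbb E|\Phi|_e).$$
Summing over $e$ gives (2), because the $W_e'$ are independent and centred.

For (3), use
$$|h(s\xi)-h(0)|\le|\xi|\,\|Dh(0)\|+|\xi|^2|\Phi|_e,\qquad \|Dh(0)\|\le\|Dh(s\xi)\|+|\xi||\Phi|_e .$$
By independence, $\mathbb E|h(s\xi)-h(0)|^2\le Cn^{-1}\mathbb E\|Dh(s\xi)\|^2+Cn^{-2}\mathbb E|\Phi|_e^2$. The chain rule gives $\sum_e\|Dh_e(s\xi_e)\|^2\le C\|\nabla\Phi\|_2^2$. Now apply Efron–Stein. ∎

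## 3. Two Gronwall estimates

### 3.1 The inverse is nearly constant

**Proposition 2.** *Let $0<\eta\le1$, let $\kappa\ge n^{-1/2}$ be any number, and put $M=L_0^{-1}$. Suppose that*
$$\|M\|\le C,\qquad \|S-\mathcal S[M]\|\le C\kappa,\qquad -C\eta\le\Im L_0\le-\eta,\qquad \Im(L_0+S)\le-\eta .$$
*Then $G=L_s^{-1}$ satisfies, for all $s\in[0,1]$, deterministic unit vectors $u,v$, and deterministic $B$ with $\|B\|\le C$,*
$$\mathbb E|u^*(G-M)v|\le C\kappa\eta^{-8},\tag{4}$$
$$\mathbb P\big(|\tfrac1n\operatorname{tr}B(G-\mathbb EG)|>y\big)\le4\exp(-n\eta^2y^2/C).\tag{5}$$

*Proof.* By convexity, $\Im L_s\le-\eta$ for all values of the entries. Since $\Im G=-G^*(\Im L_s)G$,
$$\|G\|\le\eta^{-1},\qquad \eta\|G\|_2^2\le\Im\operatorname{tr}G.\tag{6}$$
The same identity gives $\|\Im M\|\le C\eta$. Changing one column of $W$ changes $G$ by a matrix of rank at most $2$ and norm at most $2/\eta$. So McDiarmid's inequality gives (5).

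Take $\Phi(L)=u^*L^{-1}v$. For $|x|\le\delta$, let $V=V_e(x-s\xi_e)$ and $G'=(L_s+V)^{-1}$. The first three derivatives of $h_e$ at $x$ are bounded by $C\eta^{-2}\|u^*G'U_e\|\,\|U_e^*G'v\|$, so $|\Phi|_e\le C\eta^{-4}$. The identities $G'=G-G'VG=G-GVG'$ also give
$$|\Phi|_e\le C\eta^{-4}\|u^*GU_e\|\,\|U_e^*Gv\|.$$
By Cauchy–Schwarz and (1), $\sum_e|\Phi|_e\le Cn\eta^{-6}$. As $\|\nabla\Phi\|_2\le\eta^{-2}$, (3) yields $\operatorname{Var}(u^*Gv)\le Cn^{-1}\eta^{-10}$.

It remains to bound $\Delta_s=\mathbb EG-M$. We have $D\Phi[S]=-u^*GSGv$ and $\frac12D^2\Phi[Z,Z]=u^*GZGZGv$. So (2) gives
$$\Delta_s'=2s\,\mathbb E\big[G(\mathbb E'ZGZ-S)G\big]+O(n^{-1/2}\eta^{-6})=2s\,\mathbb E\big[G\,\mathcal S[\Delta_s]\,G\big]+O(\kappa\eta^{-6}).\tag{7}$$
The second equality uses (1), the hypothesis on $S$, and the bound $\mathbb E\|\mathcal S[G-\mathbb EG]\|\le Cn^{-1/2}\eta^{-1}$ from (5).

Put $\Lambda_s=\|\Delta_s\|_1/n$. Then $\|\mathcal S[\Delta_s]\|\le C\Lambda_s$, and (6) gives $\frac1n\mathbb E\|G\|_2^2\le C+\Lambda_s/\eta$. Integrate (7) from $\Delta_0=0$ and take trace norms:
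$$\Lambda_s\le C\kappa\eta^{-6}+C\int_0^s(1+\Lambda_t/\eta)\Lambda_t\,dt .$$
Until $\Lambda$ first reaches $\eta$, Gronwall's inequality gives $\Lambda_s\le C_1\kappa\eta^{-6}$ for a constant $C_1$. If $C_1\kappa\eta^{-7}<1$, then $\Lambda$ never reaches $\eta$, and (7) gives $\|\Delta_s\|\le C\kappa\eta^{-8}$. Otherwise this bound already follows from $\|\Delta_s\|\le2/\eta$. ∎

### 3.2 The inertia is constant

**Proposition 3.** *Let $\delta=n^{-1/6}$. Let $K$ be deterministic, Hermitian and invertible, with $M=K^{-1}$ and $\|M\|\le C$. Suppose that a deterministic Hermitian $N$ satisfies*
$$1/C\le N\le C,\qquad N-\mathcal S[MNM]\ge1/C.\tag{8}$$
*Then, with probability $1-O(n^{-2})$, the matrix $K_s=K+s^2\mathcal S[M]+sY$ is invertible for all $s\in[0,1]$. In particular, $K_1$ and $K$ have the same inertia.*

*Proof.* Put $\eta=n^{-1/20}$, $q=80$, $S=\mathcal S[M]$ and $G=(K_s-i\eta)^{-1}$. We will show that $\mathbb E\operatorname{tr}|G|^q\le Cn$.

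**Step 1: two trace bounds.** We claim that for each $s$, outside an event of probability $C\exp(-n^{4/5}/C)$,
$$\|G\|_2^2\le Cn,\qquad \|\mathbb E'ZGZ-S\|\le C\eta.\tag{9}$$
Scale $N$ so that both lower bounds in (8) are at least $2$, and let $L_0=K-i\eta N$. Then $L_0^{-1}=M+i\eta MNM+O(\eta^2)$, so $\Im(L_0+\mathcal S[L_0^{-1}])\le-\eta$. Proposition 2 therefore applies, with $\kappa=n^{-1/2}$, to
$$\widetilde G=(L_0+s^2\mathcal S[L_0^{-1}]+sY)^{-1}.$$
Since $\kappa\eta^{-8}=\eta^2$, it gives $\mathbb E\widetilde G=M+O(\eta)$. Use (5) with $y=\eta$ and $B=I$, $\Sigma\oplus0$, $0\oplus I$. With the claimed probability,
$$\|\mathcal S[\widetilde G]-S\|\le C\eta,\qquad \|\widetilde G\|_2^2\le\eta^{-1}\Im\operatorname{tr}\widetilde G\le Cn.$$
Now $G-\widetilde G=GE\widetilde G$, where $E=\widetilde G^{-1}-G^{-1}=O(\eta)$. This gives first $\|G\|_2\le C\|\widetilde G\|_2$ and then $\|G-\widetilde G\|_1\le Cn\eta$. Together with (1), these bounds prove (9).

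**Step 2: the main term of (2).** Write $\Phi=\Phi(K_s)=\operatorname{tr}|G|^q=\operatorname{tr}G_1\cdots G_q$, where half of the commuting factors $G_a$ equal $G$ and half equal $G^*$. For $\|V\|<\eta$,
$$\Phi(K_s+V)=\operatorname{tr}\prod_{a=1}^q\big(G_a-G_aVG_a+G_aVG_aVG_a-\cdots\big).\tag{10}$$
Reading off the terms of degree one and two, we get
$$D\Phi[S]+\tfrac12\mathbb E'D^2\Phi[Z,Z]=\sum_a\operatorname{tr}\big(|G|^qG_a(\mathbb E'ZG_aZ-S)\big)+\sum_{a<a'}\mathbb E'\operatorname{tr}(ZBZB').$$
Here $B=G_a\cdots G_{a'}$ has $l\in[2,q]$ factors, and $B'=G_{a'}\cdots G_qG_1\cdots G_a$ has $q+2-l$ factors.

On the event (9), the first sum is $O(\Phi)$. For the second, work in an eigenbasis of $K_s$ and let $g_\alpha$ be the eigenvalues of $|G|$. By (1) and the weighted AM–GM inequality,
$$|\mathbb E'\operatorname{tr}ZBZB'|\le\frac Cn\sum_{\alpha,\beta}g_\alpha^lg_\beta^{q+2-l}\le\frac Cn\sum_{\alpha,\beta}g_\alpha^2g_\beta^q=\frac Cn\|G\|_2^2\,\Phi .$$
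This is also $O(\Phi)$ on (9). Off that event, both sums are bounded by a fixed power of $n$. So the main term of (2) is at most $C\,\mathbb E\Phi+1$.

**Step 3: the error term of (2).** Put $\beta_e=\operatorname{tr}U_e^*|G|^qU_e$. By (1), $\sum_e\beta_e\le Cn\Phi$.

Take $V=V_e(x)$ in (10). The part of degree $k\ge1$ is a sum of at most $q^k$ terms $\pm\operatorname{tr}(VB_1\cdots VB_k)$. Each $B_i$ is a product of $l_i+1$ factors $G$ or $G^*$, where $l_i\ge0$ and $\sum_il_i=q$. By normality and Hölder's inequality,
$$\|U_e^*B_iU_e\|\le\eta^{-1}\|U_e^*|G|^{l_i}U_e\|\le C\eta^{-1}\beta_e^{l_i/q}.$$
So (10) is a power series in $(\Re x,\Im x)$ whose coefficients of degree $k\ge1$ are at most $(C/\eta)^k\beta_e$ in modulus. Since $\delta=o(\eta)$, termwise differentiation on $|x|\le2\delta$ gives $|\Phi|_e\le C\eta^{-3}\beta_e$. The error term of (2) is therefore at most $Cn^{-1/2}\eta^{-3}\,\mathbb E\Phi\le C\,\mathbb E\Phi$.

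**Step 4: conclusion.** We have shown that $\frac d{ds}\mathbb E\Phi\le C\,\mathbb E\Phi+1$. Also $\Phi(K)\le Cn$, since $\|M\|\le C$. By Gronwall's inequality, $\mathbb E\Phi(K_s)\le Cn$ for all $s$.

An eigenvalue of $K_s$ in $[-\eta,\eta]$ forces $\Phi\ge(2\eta)^{-q}$. This has probability at most $Cn\eta^q=Cn^{-3}$. Take a union bound over $s\in\{0,\frac1n,\dots,1\}$. The trivial bound $\|Y\|\le Cn\delta$ shows that $K_s$ moves by at most $C\delta<\eta$ between grid points. ∎

## 4. The spikes: proof of (a) and (b)

### 4.1 Truncation and linearization

For $\delta=1$, (A3) gives $\widehat W=W$ with probability tending to one.

For $\delta=n^{-1/6}$, each entry is removed with probability at most $Cn^{-4/3}$. The probability that some row or column loses seven entries is at most $Cn(n^{-1/3})^7$, which is summable. Bounding the norm by row and column sums, we get, almost surely for large $n$,
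$$\|W-\widehat W\|\le6\max_{i,j}|W_{ij}|.$$
So truncation changes the singular values of $X$ by $o(1)$, in the mode of convergence of (A3).

From now on, $X$ denotes $A+\Sigma^{1/2}\widehat W$, and $\nu_n=\frac1n\sum_{j\le n}\delta_{\lambda_j}$. It suffices to prove (a) with $\delta=1$, and to prove (b) and (c) almost surely with $\delta=n^{-1/6}$.

The matrix $R$ enters through the following identity, which is checked by multiplication. For $\theta\ne0$ and $Q=(R-w)^{-1}$,
$$\begin{pmatrix}(\Sigma-w)/\theta&A\\A^*&-\theta\end{pmatrix}^{-1}=\begin{pmatrix}\theta Q&QA\\A^*Q&(A^*QA-I)/\theta\end{pmatrix}.\tag{11}$$
Our paths start at matrices of this form. They end at, or near, matrices of the form
$$T(y,y')=\begin{pmatrix}-y&X\\X^*&-y'\end{pmatrix}.$$

### 4.2 Counting eigenvalues

**Lemma 4.** *Let $\delta=n^{-1/6}$. Fix a real $w\notin\operatorname{supp}H\cup\{0\}$ with $\varphi'(w)>0$ and $x:=\varphi(w)>0$. Put $k=\#\{j:t_j>w\}$ if $w>0$, and $k=n$ if $w<0$. For every $\varepsilon>0$, with probability $1-O(n^{-2})$,*
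$$\nu_n(x+\varepsilon,\infty)\le k/n\le\nu_n[x-\varepsilon,\infty).\tag{12}$$

*Proof.* Fix a small $\tau>0$. Only $o(n)$ eigenvalues of $R$ lie within $\tau$ of $w$. Move those above $w$ to $w+\tau$, and the rest of them to $w-\tau$. The result is $R+E$, with $\|E\|\le\tau$ and $\operatorname{rank}E=o(n)$. Let
$$K=\begin{pmatrix}\Sigma+E-w&A\\A^*&-I\end{pmatrix}.$$
The Schur complement of $-I$ is $R+E-w$. Hence $K$ has exactly $k$ positive eigenvalues if $w>0$, and exactly $k$ negative eigenvalues if $w<0$.

By (11), $M=K^{-1}$ is bounded and differs from $(R+E-w)^{-1}\oplus(-I)$ by rank $o(n)$. Also, $\Sigma$ differs from $R+E$ by rank $o(n)$. Bounded perturbations of rank $o(n)$ change normalized traces by $o(1)$. Therefore
$$\mathcal S[M]=(-\Sigma)\oplus(1-x/w)I+o(1).$$
In the same way, for $N=(\Sigma+\alpha I)\oplus(1-\alpha)I$,
$$N-\mathcal S[MNM]=\alpha(\Sigma+I)\oplus\Big(1-\alpha-c\int\frac{t(t+\alpha)}{(t-w)^2}\,dH(t)\Big)I+o(1).$$
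At $\alpha=0$ the last scalar is $\varphi'(w)>0$. So (8) holds for a small fixed $\alpha>0$. By Proposition 3, $K_1=K+\mathcal S[M]+Y$ has the inertia of $K$ with probability $1-O(n^{-2})$.

Now $K_1=T(w,x/w)+(E\oplus0)+o(1)$, so
$$T(w+2\tau,\,x/w+2\tau)\le K_1\le T(w-2\tau,\,x/w-2\tau).$$
By Schur complements, $\#\{j:\lambda_j>yy'\}$ is the number of positive eigenvalues of $T(y,y')$ if $y,y'>0$. It is the number of negative eigenvalues if $y,y'<0$. Monotonicity of eigenvalues gives (12), once $\tau$ is small in terms of $\varepsilon$. ∎

**Proof of (b).** We show that a deviation of any fixed size has probability $O(n^{-2})$; Borel–Cantelli then applies. Such a bound, like the $O_P$ bound in (a), may be checked along subsequences. So assume that $\gamma\to\gamma_\infty$.

The definition of a spike gives $\gamma_\infty\notin\operatorname{supp}H$ and $\varphi(\gamma_\infty)/\gamma_\infty\ge\varphi'(\gamma_\infty)>0$. Apply Lemma 4 at $w_\pm=\gamma_\infty\pm\sigma$, for small $\sigma>0$. With probability $1-O(n^{-2})$,
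$$\lambda_j\in[\varphi(w_-)-\varepsilon,\ \varphi(w_+)+\varepsilon]\quad\text{for all }j\in J,$$
$$\lambda_j\notin(\varphi(w_-)+\varepsilon,\ \varphi(w_+)-\varepsilon)\quad\text{for all }j\notin J.$$
Since $\sigma$ and $\varepsilon$ are arbitrarily small, the first line proves (b). ∎

The second line gives a constant $d>0$ such that, with probability tending to one,
$$|\lambda_j-\varphi(\gamma)|\ge d\quad\text{for all }j\notin J.\tag{13}$$
By §4.1, both (b) and (13) also hold in probability when $\delta=1$.

### 4.3 Singular vectors

Near $\gamma_\infty$, the functions $\psi$ converge to $\varphi$ uniformly, together with their derivatives. At $\gamma$ we have $b'\le0$ and $b\ge\psi'\ge1/C$. Hence
$$\zeta=\sqrt{wb(w)},\qquad \theta=\sqrt{w/b(w)}$$
are analytic and bounded on a disc of fixed radius around $\gamma$. They are positive on its real diameter, and $\zeta'(\gamma),\theta'(\gamma)\ge1/C$.

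Choose a small fixed $\rho>0$ such that $\psi'$, $\zeta'$ and $\theta'$ have real parts at least $1/C$ on $\mathcal D=\{|w-\gamma|<3\rho\}$. Integrating along segments shows that $\psi$ is injective on $\mathcal D$. It also shows that $\Im\psi$, $\Im\zeta$ and $\Im\theta$ are comparable to $\Im w$ on the upper half of $\mathcal D$.

For $w$ in this upper half, take
$$L_0=\begin{pmatrix}\Sigma/\theta-\zeta&A\\A^*&-\theta\end{pmatrix},\qquad S=(-\Sigma/\theta)\oplus(\theta-\zeta)I,\qquad\text{so that}\quad L_1=T(\zeta,\zeta).$$
Since $\zeta=w/\theta$, the inverse $M=L_0^{-1}$ is given by (11) and is bounded. We have $\frac1n\operatorname{tr}\Sigma Q=1-b+O(\kappa)$ and $\theta b=\zeta$, so $\mathcal S[M]=S+O(\kappa)$. The conditions on imaginary parts in Proposition 2 hold with $\eta=\Im w/C$, because $\Sigma\ge0$ and $\Im(1/\theta)<0$.

The diagonal blocks of $\zeta^{-1}(L_1^{-1}-M)$ are
$$\mathcal E(w)=(XX^*-\psi(w))^{-1}-\frac{Q}{b(w)},\qquad \widetilde{\mathcal E}(w)=(X^*X-\psi(w))^{-1}-\frac{A^*QA-I}{w}.\tag{14}$$
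Let $f$ be either $v^*\mathcal Ev$ or $u^*\widetilde{\mathcal E}u$. By (4) and complex conjugation,
$$\mathbb E|f(w)|\le C\kappa|\Im w|^{-8},\qquad w\in\mathcal D\setminus\mathbb R.\tag{15}$$

**Proof of (a).** Take $\delta=1$. Shrink $\rho$ so that $\psi(\mathcal D)$ lies within $d/2$ of $\varphi(\gamma)$. By (b) and (13), the following event $\Omega$ has probability tending to one:

- for $j\notin J$, the equation $\psi(w)=\lambda_j$ has no root in $\mathcal D$;
- for $j\in J$, it has exactly one root in $\mathcal D$, and this root satisfies $|w-\gamma|<\rho$.

Let $\Gamma$ be the circle $|w-\gamma|=2\rho$. Apply $-\frac1{2\pi i}\oint_\Gamma(\,\cdot\,)\,\psi'(w)\,dw$ to the two matrices in (14). All poles are simple, and on $\Omega$ the results are
$$P-\frac{\psi'(\gamma)}{b(\gamma)}\Pi\qquad\text{and}\qquad \widetilde P-\frac{\psi'(\gamma)}\gamma A^*\Pi A .$$
So it suffices to show that $\sup_\Gamma|f|=O_P(\kappa)$.

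On $\Omega$, the function $f$ is analytic in the annulus $\rho<|w-\gamma|<3\rho$, so $|f|^{1/9}$ is subharmonic there. The mean value inequality on discs of radius $\rho$, Jensen's inequality and (15) give
$$\mathbb E\Big[\mathbf 1_\Omega\sup_\Gamma|f|^{1/9}\Big]\le C\int_{\mathcal D}\mathbb E|f(w)|^{1/9}\,d^2w\le C\kappa^{1/9}\int_{\mathcal D}|\Im w|^{-8/9}\,d^2w\le C\kappa^{1/9}.$$
Markov's inequality finishes the proof. ∎

## 5. All eigenvalues: proof of (c)

Take $\delta=n^{-1/6}$.

**Step 1: weak convergence.** The derivation of (14) also applies when $\gamma$ is a large constant and $J=\emptyset$. For each $w$ in the upper half of $\mathcal D$, (4), (5) and Borel–Cantelli then give
$$\tfrac1n\operatorname{tr}(X^*X-\psi(w))^{-1}\to-1/w\quad\text{almost surely}.$$
By definition, $-1/w$ is the Stieltjes transform of $F_n$ at $\psi(w)$, and also that of $F$ at $\varphi(w)=\lim\psi(w)$. Using a countable dense set of $w$, we conclude that $F_n\to F$ weakly, and that $\nu_n\to F$ weakly almost surely.

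**Step 2: Lemma 4 applies at every $x>0$ outside $\operatorname{supp}F$.** This description of the gaps is due to Silverstein and Choi [SC]; we include the short proof. The Stieltjes transform $g$ of $F$ is analytic near $x$, with $g'(x)>0$. It satisfies
$$zg=-1+c\int \frac{tg}{1+tg}\,dH(t),$$
so $g(x)\ne0$. Thus $w(z)=-1/g(z)$ has an analytic local inverse, which is real and increasing on the real axis. This inverse agrees with $\varphi$ in the upper half-plane. Apply Stieltjes inversion to
$$\varphi(w)=w+c\int t\,dH(t)+c\int \frac{t^2\,dH(t)}{w-t}.$$
It shows that $H$ has no mass near $w(x)\neq0$. Moreover $\varphi(w(x))=x$ and $\varphi'(w(x))>0$.

**Step 3: for large $n$, (12) also holds with $F_n$ in place of $\nu_n$.** Consider the enlarged model of size $p\ell\times n\ell$ with zero signal, covariance $R\otimes I_\ell$, and independent symmetric noise entries $\pm(n\ell)^{-1/2}$. It has the same normalized count $k/n$. For fixed $n$ and $\ell\to\infty$, Step 1 shows that its spectral distribution converges to $F_n$ almost surely.

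Suppose that $F_n$ violates (12) for infinitely many $n$. By the portmanteau theorem, we can choose increasing $\ell_n$ such that the corresponding enlarged models violate (12) with probability at least $1/2$. But these models satisfy (A1)–(A3) with the original $c$ and $H$. This contradicts Lemma 4.

**Step 4: conclusion.** For any fixed $x,\varepsilon>0$, almost surely for large $n$,
$$\nu_n(x+\varepsilon,\infty)\le F_n[x-\varepsilon,\infty),\qquad F_n(x+\varepsilon,\infty)\le\nu_n[x-\varepsilon,\infty).\tag{16}$$
If $x\in\operatorname{supp}F$, this follows from Step 1, because $F[x+\varepsilon,\infty)<F(x-\varepsilon,\infty)$. Otherwise, Lemma 4 and Steps 2 and 3 place $k/n$ between the two sides of each inequality.

Lemma 4 and Step 3 at a large $w$, where $k=0$, also give $\lambda_1,\mu_1\le C$ almost surely for large $n$.

Apply (16) at the finitely many multiples $x$ of $\varepsilon$ in $(0,C]$. It says that $\lambda_j>x+\varepsilon$ implies $\mu_j\ge x-\varepsilon$, and that $\mu_j>x+\varepsilon$ implies $\lambda_j\ge x-\varepsilon$. Hence $\max_{j\le n}|\lambda_j-\mu_j|\le3\varepsilon$ almost surely for large $n$. ∎
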